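\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
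\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Generic representations for homogeneous spaces]
{Generic representations for homogeneous spaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 22E50; Secondary 20C33, 14L30}

\begin{abstract}
Let $G$ be a quasi-split reductive group over a non-archimedean local field of
characteristic $p\geq 0$, and $H$ any smooth unimodular subgroup. We prove that $H$
distinguishes an irreducible generic representation if and only if, over the algebraic
closure, $H$ meets some maximal unipotent subgroup trivially. The only hypothesis is that
the Dynkin diagram of $G$ has no edge of multiplicity $p$, and the criterion fails for
every $G$ which has such an edge. No hypothesis on $p$ is needed for the corresponding
result over finite fields, or for pairs which lift to characteristic zero. This extends
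a theorem of D.~Prasad on symmetric spaces, proves it in characteristic $2$, and answers
his question on free unipotent orbits in all characteristics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a finite field or a non-archimedean local field, of characteristic $p\geq 0$.
Let $G$ be a connected quasi-split reductive group over $k$, and $H$ a smooth closed
$k$-subgroup. An irreducible smooth representation $\pi$ of $G(k)$ is
\emph{distinguished} by $H(k)$ if $\Hom_{H(k)}[\pi,\C]\neq 0$. This paper is about when
a distinguished representation can be generic.

Heumos and Rallis \cite{HR} showed that this never happens for $(\GL_{2n},\Sp_{2n})$.
Prasad \cite{Pr} treated all symmetric spaces $(G,\theta)$ with $p\neq2$. His main
theorem says that if the derived group of $(G^\theta)^0$ distinguishes a generic
representation, then $\theta$ takes some Borel subgroup of $G_{\bar k}$ to an opposite
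one. He also proved a converse. In an appendix to \cite{Pr}, Sakellaridis extended the
geometric part of the argument to all $G$-varieties in characteristic zero, using Knop's
theorem on the moment map \cite{Kn1}. Gourevitch and Sayag \cite{GS1} carried this
further over local fields of characteristic zero. Their Corollary~F addresses both
directions, the existence part by means of a principal series whose distinction is
established for spherical $H$. For unipotent $H$, Liu and Prasad \cite{LP} have recently
studied the finer problem in which the generic representation is prescribed.

In positive characteristic, the criterion has been known, as far as we are aware, only
for symmetric spaces with $p$ odd. The moment map gives the wrong answer there. For
instance, the graph of Frobenius in $\SL_2\times\SL_2$ distinguishes generic
representations, although the annihilator of its Lie algebra has no regular element.

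Let $\B$ be the variety of Borel subgroups of $G$, and write $U_b$ for the unipotent
radical of $b\in\B$.

\begin{definition}
The pair $(G,H)$ is \emph{quasi-split} if $H\cap U_b$ is finite for some
$b\in\B(\bar k)$.
\end{definition}

The points $b$ with this property form an open subset of $\B$. For symmetric spaces the
definition agrees with Prasad's, by \cite[Corollary 1]{Pr} and Theorem \ref{geom} below.

Call $p$ \emph{special} for $G$ if the Dynkin diagram of $G_{\bar k}$ has an edge of
multiplicity $p$. This means that $p=2$ and there is a factor of type $B_n$, $C_n$
($n\geq2$) or $F_4$, or that $p=3$ and there is a factor of type $G_2$. Induction is
unnormalized unless we say otherwise. Let $\nu_H$ be the positive character of $H(k)$ for
which $\ind_{H(k)}^{G(k)}\nu_H$ is the space of half-densities; it is trivial if $H(k)$
is unimodular. Our main result is the following.

\begin{thm}\label{local}
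Let $k$ be a non-archimedean local field. If $p$ is not special for $G$, the following
are equivalent.
\begin{enumerate}
\item $\Hom_{H(k)}[\pi,\chi]\neq0$ for some irreducible generic $\pi$ and some smooth
character $\chi$ of $H(k)$.
\item For every Whittaker datum there is an irreducible unitary $\pi$, generic for that
datum, with $\Hom_{H(k)}[\pi,\nu_H]\neq0$.
\item The pair $(G,H)$ is quasi-split.
\end{enumerate}
If $p$ is special for $G$, then $(3)\Rightarrow(2)\Rightarrow(1)$ still hold, but $G$ has
a smooth connected unimodular subgroup which satisfies $(2)$ and not $(3)$.
\end{thm}

Over finite fields there are no exceptional characteristics.

\begin{thm}\label{finite}
Let $k=\F_q$. If $H(k)$ distinguishes a generic representation of $G(k)$, then $(G,H)$
is quasi-split. Conversely, if $(G,H)$ is quasi-split, then $H(\F_{q^j})$ distinguishes a
generic representation of $G(\F_{q^j})$ for all large $j$, and for all $j\geq1$ if $q$ is
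odd and $H$ is spherical.
\end{thm}

The geometric counterpart is the next theorem. Applied to the stabilizer of a point, it
answers \cite[Question 2]{Pr} affirmatively for every $G$-variety. In characteristic
zero it is due to Sakellaridis.

\begin{thm}\label{geom}
Let $G$ be a connected reductive group over any algebraically closed field, and $H$ a
closed subgroup, both identified with their groups of points. The following are
equivalent.
\begin{enumerate}
\item For some $b$, the group $(H\cap U_b)\cdot[U_b,U_b]$ contains no simple root
subgroup.
\item For some $b$, the group $H\cap U_b$ is finite.
\item For some $b$, the group $H\cap U_b$ is trivial.
\end{enumerate}
\end{thm}

In \cite[\S7]{Pr}, symmetric spaces in characteristic $2$ are defined by reduction from
characteristic zero, and the main theorem is left open for them. Theorem \ref{lift}
below proves it for them, and for every reductive pair which lifts, whether or not $p$
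is special.

\begin{remark}
Prasad also asks \cite[Question 1]{Pr} whether ``generic'' may be replaced by
``tempered'' in his theorem when $(G^\theta)^0$ is split. Many archimedean cases are
confirmed in \cite{GS2}. Example \ref{temp} shows that the answer is negative in general.
\end{remark}

The argument runs as follows. Over a finite field, Artin's vanishing theorem shows that
one unipotent orbit on $G/H$ carrying a Whittaker function forces the existence of many.
There are so many that generic representations fill almost all of the permutation
representation as the field grows. For a pair which is not quasi-split, however,
degenerate principal series fill a positive proportion of it. This gives Theorems
\ref{finite} and \ref{geom}. (For other uses of perverse sheaves in Whittaker averaging,
see \cite{BBM}.)

Over an imperfect local field Theorem \ref{geom} is not enough, since $H\cap U_b$ may be
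large and have few rational points. We construct a rational family of one-parameter
subgroups of $H$ and contract it by the principal cocharacter. This is a group version
of the rescaling of covectors in \cite{GS1}. Theorem \ref{geom} is then applied to the
group generated by the limit family. The converse comes from the Plancherel
decomposition.

For special $p$ and subgroups which do not lift, we prove only a sufficient condition
(Proposition \ref{conv}), and so we are left with the following question.

\begin{question}
Let $k$ be local and $p$ special for $G$. If $H(k)$ distinguishes a generic
representation, must $(H\cap U_b)(k)$ be compact for some $b\in\B(k)$?
\end{question}

\section{Generalities on subgroups of reductive groups}\label{gen}

In Lemmas \ref{structure} and \ref{gallery} the ground field $E$ is algebraically closed,
and groups are identified with their points. Fix a Borel subgroup $B=TU$.

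Suppose first that $X=G/H$ is quasi-affine. Let $I$ be the set of simple roots orthogonal
to the weights of all $B$-eigenfunctions in $E[X]$. Let $P=LN$ be the corresponding
standard parabolic subgroup, $L'$ the derived group of $L$, and $S=L'N$. Multiplying
eigenfunctions, we find one, say $f$, whose weight $\lambda$ satisfies
$\langle\lambda,\beta^\vee\rangle>0$ for all roots $\beta$ in $N$. Put
$X_f=\{f\neq0\}$. The next lemma is a weak form of the local structure theorem
\cite{BLV,Kn2}. We include a proof.

\begin{lemma}\label{structure}
For $x\in X_f$, the stabilizer $N_x$ is finite and $Sx=Nx$. In particular, $(G,H)$ is
quasi-split if and only if $P=B$.
\end{lemma}

\begin{proof}
Let $V$ be the span of the $G$-translates of $f$. Evaluation at $x$ is a vector
$v\in V^*$ whose component $v_0$ of lowest weight $-\lambda$ is nonzero. Thus $v_0$ is a
limit of multiples of $T$-translates of $v$, and
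$\dim N_x\leq\dim N_v\leq\dim N_{v_0}$. The group $N_{v_0}$ is $T$-stable. It contains no
root subgroup $U_\beta$, because $U_{-\beta}$ fixes $v_0$ and
$\langle\lambda,\beta^\vee\rangle\neq0$. So it is finite.

By the choice of $I$, the group $S$ fixes $E[X]^U$, and hence its fraction field
$E(X)^U$. By Rosenlicht's theorem, general orbits of $S$ and of $U$ have the same
dimension. Unipotent orbits in $X$ are closed, so $Sx=Ux$ for general $x$. For such $x$,
let $Y$ be the quotient of $L'$ by the image of $S_x$. It is homogeneous under $U\cap L$,
so it is affine and the only highest weight vectors in $E[Y]$ are constants. Then all
weights in $E[Y]$ are zero, and $Y$ is a point. So $Sx=Nx$ for general $x$, and
$\dim Sx\leq\dim N$ for all $x$. If $x\in X_f$, then $Nx$ is closed of dimension
$\dim N$, hence equals $Sx$. Finally, $\dim U_x=\dim U-\dim N$ on $X_f$.
\end{proof}

For arbitrary $H$, let $H_u$ be the subgroup generated by its closed connected unipotent
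subgroups. It has no nontrivial characters, so $G/H_u$ is quasi-affine. Also
$(H\cap U_b)^0=(H_u\cap U_b)^0$ for all $b$. We define $I$ and $P$ for $H$ by using
$G/H_u$. By Lemma \ref{structure}, once $P$ is replaced by a general conjugate,
\begin{equation}\label{generalP}
H\cap N\ \text{is finite, and}\ H\cap S\to S/N\ \text{is onto}.
\end{equation}

\begin{lemma}\label{gallery}
If $(G,H)$ is quasi-split, then $H\cap U_b=1$ for some $b$. If moreover
$\mathrm{char}\,E\neq2$ and $H$ has an open orbit on $\B$, this holds for all $b$ in that
orbit.
\end{lemma}

\begin{proof}
Suppose that $F=H\cap U_b$ is finite. For a simple root $\alpha$, consider the projective
line of type $\alpha$ through $b$. Let $P_\alpha$ be its stabilizer, and $\bar H$ the
image of $H\cap P_\alpha$ in $\PGL_2$. A unipotent element of $\bar H$ fixing $b$ lifts
to $F$, so $\bar H\neq\PGL_2$. Hence $\bar H$ is finite, or lies in a Borel subgroup, or
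normalizes a maximal torus. In each case there are at least two points $b'$ of the line
fixed by no nontrivial unipotent element of $\bar H$. If $\mathrm{char}\,E\neq2$, all but
finitely many points have this property. For such a point,
$H\cap U_{b'}\subset H\cap R_u(P_\alpha)\subset F$.

Choose $b$ with $|F|$ minimal. Then on each line through $b$ there is $b'\neq b$ with
$H\cap U_{b'}=F$. Repeating this step along a reduced word for the longest element of the
Weyl group, we reach a Borel subgroup opposite to $b$ whose unipotent radical contains
$F$. So $F=1$. For the second assertion, $|H\cap U_b|$ is finite and constant on the open
orbit, and each $b'$ can be chosen in that orbit.
\end{proof}

Now let $G$ be split over any base, with a Chevalley basis $e_\beta$ and root subgroups
$x_\beta$. Given a root $\alpha$, let $\g(j)$ be the subspace of $\g$ on which
$\alpha^\vee$ has weight $j$. It is zero for $|j|>3$. Let $Q_\alpha$ be the parabolic
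subgroup with Lie algebra $\g(\geq0)$, and put
$$\exp:\g(\geq2)\to G,\qquad \sum c_\beta e_\beta\mapsto\prod x_\beta(c_\beta).$$
No root has weight $\geq4$. So by Chevalley's commutator formula $\exp$ is a closed
embedding of groups, and $Q_\alpha$ acts linearly in the coordinates $c_\beta$. Thus
$\exp$ is $Q_\alpha$-equivariant.

Over a field $K$, we call $\phi:\Ga\to G$ \emph{linear} if $\phi(z)=g\exp(zx)g^{-1}$ for
some root $\alpha$, some $g\in G(K)$ and some nonzero $K$-rational $x\in\g(\geq2)$. The
point of this notion is that linear homomorphisms do not degenerate to inseparable ones.

\begin{lemma}\label{dvr}
Let $G$ be split over a discrete valuation ring $R$ with uniformizer $s$ and fraction
field $K$, and let $\phi$ be linear over $K$. For some integer $e$, the map
$z\mapsto\phi(s^ez)$ extends to a closed embedding over $R$ with linear reduction.
\end{lemma}

\begin{proof}
Since $G(K)=G(R)Q_\alpha(K)$, we may take $g\in G(R)$. Choose $e$ so that $s^ex$ is a
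primitive vector.
\end{proof}

\section{Whittaker functionals and double cosets}

Let $k$ be finite or local. Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups over
$k$, and $\psi_0$ a nontrivial character of $k$. The non-degenerate characters of $U(k)$
are the characters $\psi=\psi_0\circ\ell$, where $\ell:U\to\Ga$ is defined over $k$ and
is, over $\bar k$, a linear combination of the simple root coordinates with all
coefficients nonzero. We extend $\ell$ to the big cell $B^-U$ by $\ell(b^-u)=\ell(u)$.

If $\pi$ is irreducible and $\psi$-generic, then $\pi^\vee$ is $\bar\psi$-generic. This
is clear for unitary $\pi$. In general, $\dim\pi_{U,\psi}-\dim(\pi^\vee)_{U,\bar\psi}$ is
additive in $\pi$, and by Rodier's heredity it vanishes on standard modules, which span
the Grothendieck group.

The first part of the next proposition is the reduction to orbits of \cite[\S3]{Pr}.

\begin{proposition}\label{coset}
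Suppose that $\Hom_{H(k)}[\pi,\chi]\neq0$ for an irreducible $\psi$-generic $\pi$. After
conjugating $(H,\chi)$ by an element of $G(k)$, we have $\chi=\psi$ on $H(k)\cap U(k)$.
If $k$ is local, there is then a neighbourhood $\mathcal N$ of $1$ in $B^-(k)$ with
$$\chi(h)=\psi_0(\ell(h))\qquad\text{for all } h\in H(k)\cap\mathcal N U(k).$$
\end{proposition}

\begin{proof}
The representation $\pi^\vee$ is a quotient of $\ind_{H(k)}^{G(k)}(\chi^{-1}\nu_H^2)$,
which therefore has a $\bar\psi$-Whittaker functional. The action of $H(k)\times U(k)$ on
$G(k)$ is constructible \cite[6.15]{BZ}. So some double coset supports such a functional
\cite[6.9]{BZ}. As $\nu_H$ is trivial on unipotent elements, this is the first assertion.

By constructibility $H(k)U(k)$ is locally closed, so the product map
$H(k)\times U(k)\to H(k)U(k)$ is open. We may therefore choose $\mathcal N$ with
$\mathcal N\cap H(k)U(k)\subset\ker\chi\cdot\ker\psi$. Let $h=b^-u\in H(k)$ with
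$b^-\in\mathcal N$. Then $b^-=hu^{-1}=h_1u_1$ with $\chi(h_1)=\psi(u_1)=1$. The element
$h_1^{-1}h=u_1u$ lies in $H(k)\cap U(k)$, whence $\chi(h)=\psi(u)$.
\end{proof}

\section{The main theorem over finite fields}\label{fin}

\begin{proposition}\label{count}
If $H(\F_q)$ distinguishes a generic representation of $G(\F_q)$, then $(G,H)$ is
quasi-split.
\end{proposition}

\begin{proof}
Take $\psi_0(x)=e^{2\pi i\,\mathrm{Tr}(x)/p}$, with the trace taken to $\F_p$, over
$\F_q$ and over all its finite extensions. Let $\mathcal L$ be the pull-back by $\ell$ of
the Artin--Schreier sheaf. Cohomology is taken over $\bar\F_q$.

Call a closed subgroup $A\subset U$ \emph{relevant} if $\mathcal L$ is geometrically
constant on $A^0$. In that case $H^*_c(A,\mathcal L)$ is nonzero and concentrated in
degree $2\dim A$, since $A^0$ is an affine space. Otherwise it vanishes. Indeed,
$\mathcal L$ is multiplicative, so the automorphism $(a,a')\mapsto(a,aa')$ of
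$A^0\times A$ shows that $\mathcal L\otimes H^*_c(A,\mathcal L)$ is constant on $A^0$.
The same description holds on cosets of $A$.

By Proposition \ref{coset} we may assume that $\psi$ is trivial on $(H\cap U)(\F_q)$.
The trace formula then shows that $H\cap U$ is relevant, and we use only this fact. So we
may replace $G$ by its adjoint group and $H$ by the image of $H_u$, and we may enlarge
$q$. Then $X=G/H$ is quasi-affine, $G$ is split, and the function $f$ of \S\ref{gen} is
defined over $\F_q$. Put $n=\dim X$ and $d=\dim U$. We let $Q=q^j$ tend to infinity with
$j$ sufficiently divisible, and consider the representation $\Pi=\C[X(\F_Q)]$ of
$G(\F_Q)$. Its dimension is $(1+o(1))Q^n$.

\medskip\noindent\textbf{Step 1} (There are many relevant stabilizers).
The morphism $a:U\times X\to X\times X$, $(u,x)\mapsto(ux,x)$, is affine, and
$\mathcal L[d+n]$ is perverse on $U\times X$. By Artin's theorem \cite[4.1.2]{BBD},
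$a_!\mathcal L[d+n]$ lies in ${}^pD^{\geq0}$. The stalk of $a_!\mathcal L$ at $(y,x)$ is
zero unless $y\in Ux$, and then it is $H^*_c(U_x,\mathcal L)$. So the complex is nonzero,
and cannot lie in ${}^pD^{\leq-1}$. Hence for some $i$ the sheaf $R^ia_!\mathcal L$ has
nonempty support of dimension at least $d+n-i$.

We have $i=2e$, and the stalk is nonzero exactly when $y\in Ux$ and $U_x$ is relevant of
dimension $e$. In that case $\dim Ux=d-e$. So there is an irreducible locally closed
$Y\subset X$, on which $U_x$ is relevant of dimension $e$, such that
$\dim Y+d-e\geq d+n-2e$. That is,
$$\dim Y+e\geq n.$$

\medskip\noindent\textbf{Step 2} (Almost all of $\Pi$ is generic).
The multiplicity of $\psi$ in the restriction of $\Pi$ to $U(\F_Q)$ is
$$m=Q^{-d}\sum_{x\in X(\F_Q)}\sigma(x),\qquad \sigma(x)=\sum_{u\in U_x(\F_Q)}\psi(u)\geq0.$$
Let $Z=\{(x,u):x\in Y,\ u\in U_x\}$, so that $\dim Z=\dim Y+e\geq n$. Let $\tilde Z\to Z$
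be the \'etale cover $w^p-w=\ell(u)$. The sum $\sigma(x)$ does not change when $\psi$ is
replaced by a nontrivial power, so
$$|\tilde Z(\F_Q)|-|Z(\F_Q)|=(p-1)\sum_{x\in Y(\F_Q)}\sigma(x).$$
At the geometric generic point $x$ of $Y$, the cover of $U_x^0$ splits into $p$ sheets.
They are told apart by the value $w\in\F_p$ at $u=1$, so they give $p$ distinct
irreducible components of $\tilde Z$ above one component of $Z$. Thus $\tilde Z$ has at
least $p-1$ more top-dimensional components than $Z$. The Lang--Weil estimate now gives
$m\geq(1-o(1))Q^{n-d}$.

The Gelfand--Graev representation is multiplicity free. As $G$ is adjoint, its
constituents have degrees $|G(\F_Q)|_{p'}\,|C(\F_Q)|_p/|C(\F_Q)|_{p'}$, where $C$ is a
connected reductive subgroup of maximal rank in the dual group
\cite[Theorem 10.7]{DL}. These degrees are uniformly $(1+O(1/Q))Q^d$. So the generic part
of $\Pi$ has dimension at least $(1-o(1))Q^n$.

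\medskip\noindent\textbf{Step 3} (If $P\neq B$, a positive proportion is not generic).
Let $\Pi_0$ be the space of $S(\F_Q)$-invariant functions on $X_f(\F_Q)$. By Lemma
\ref{structure}, each orbit of $S(\F_Q)$ there lies in a set $(Nx)(\F_Q)$, which has
$Q^{\dim N}$ elements. So $\dim\Pi_0\geq(1-o(1))Q^{n-\dim N}$.

Decompose $\Pi_0$ according to the characters $\chi$ of $P(\F_Q)=T(\F_Q)S(\F_Q)$. Let $W$
and $W_L$ be the Weyl groups of $G$ and $L$. Call $\chi$ \emph{good} if its restriction
to $T(\F_Q)$ is fixed by no $w\in W\setminus W_L$. For a character $\kappa$ of
$\F_Q^\times$, multiplication by $\kappa\circ f$ identifies the eigenspaces of $\chi$ and
of $\chi\cdot(\kappa\circ\lambda)$. Since $w\lambda\neq\lambda$ for $w\notin W_L$, the
latter character is good for all but a bounded number of $\kappa$. Averaging over
$\kappa$, we see that the good eigenspaces have total dimension $(1-O(1/Q))\dim\Pi_0$.

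By Mackey's formula, for good $\chi$ the representation
$\Ind_{P(\F_Q)}^{G(\F_Q)}\chi$ is irreducible, and at most $|W|$ characters give the same
representation. It has dimension at least $Q^{\dim N}$. Its multiplicity in $\Pi$ is at
least the dimension of the $\chi$-eigenspace of $\Pi_0$. If $P\neq B$ it is not generic,
since every $wPw^{-1}$ then contains a simple root subgroup. So the non-generic part of
$\Pi$ would have dimension at least $(1-o(1))Q^n/|W|$, contradicting Step 2. Hence
$P=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Lemma \ref{gallery} gives $(2)\Leftrightarrow(3)$, and $(3)\Rightarrow(1)$ is trivial.
Assume $(1)$ over $\bar\F_p$, with $U_b=U$. The image $A$ of $H\cap U$ in
$U/[U,U]=\Ga^r$ meets each coordinate axis in at most $c$ points, for some $c$. Choose
$q>rc$ such that everything is defined over $\F_q$ and $T$ is split. The characters of
$\F_q^r/A(\F_q)$ which are trivial on a given axis form a subgroup of index at least
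$q/c$. These $r$ subgroups cannot cover the character group. So some non-degenerate
$\psi$ is trivial on $(H\cap U)(\F_q)$. By Mackey's formula $H(\F_q)$ distinguishes a
generic representation, and Proposition \ref{count} gives $(2)$.

Now fix the root datum, and a bound on the number and the degrees of the equations of
$H$. The implication $(1)\Rightarrow(3)$ is then a first-order sentence in the language
of fields. It holds in every $\bar\F_p$, and therefore in every algebraically closed
field.
\end{proof}

\section{The main theorem over local fields}\label{loc}

For the moment let $k$ be any field, and $k'$ a finite Galois extension splitting $G$.
Let $\eta$ be the generic point of $\B$. A homomorphism $\phi:\Ga\to G$ over $k'(\B)$
specializes to homomorphisms $\phi_b$ for $b$ in a dense open subset of $\B$. We let $G$
act on $\B\times G$ by $g(b,g')=(gb,gg'g^{-1})$.

\begin{definition}
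A \emph{root family} for $H$ is a linear homomorphism $\phi:\Ga\to G$ over $k'(\B)$, with
image in $H\cap U_\eta$, such that the closure $\Gamma_\phi\subset\B\times G$ of the set
of pairs $(b,\phi_b(z))$ is stable under $H^0$.
\end{definition}

The hypothesis on $p$ enters only through the next lemma, whose proof occupies
\S\ref{prooflemma}.

\begin{lemma}\label{family}
Suppose that $\mathrm{char}\,k$ is not special for $G$, and that $(G,H)$ is not
quasi-split. Then $H$ has a root family $\phi$, and there is a cocharacter $\mu$ of $H$
over $k(\B)$ with $\mu(t)\phi(z)\mu(t)^{-1}=\phi(t^2z)$.
\end{lemma}

Together with the following proposition, it gives $(1)\Rightarrow(3)$ in Theorem
\ref{local}.

\begin{proposition}\label{vanish}
Let $k$ be local, of any characteristic, and let $\phi$ be a root family for $H$. Let
$\chi$ be a smooth character of $H(k)$. Assume either that $\chi=1$, or that there is a
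$\mu$ as in Lemma \ref{family}. Then $\Hom_{H(k)}[\pi,\chi]=0$ for every irreducible
generic $\pi$.
\end{proposition}

\begin{proof}
Suppose not. The hypotheses are preserved by $G(k)$-conjugation, so we may assume the
conclusion of Proposition \ref{coset}. Let $\rho$ be the $k$-cocharacter of the adjoint
torus with $\langle\alpha,\rho\rangle=1$ for all simple roots $\alpha$. Write $s\cdot y$
for the action of $\rho(s)$ on $G$, on $\B$ or on $\B\times G$. On the big cell,
$\ell(s\cdot g)=s\,\ell(g)$. Shrink $\mathcal N$ so that
$s^{-1}\cdot\mathcal N\subset\mathcal N$ for $0<|s|\leq1$. For these $s$,
\begin{equation}\label{scaled}
\psi_0(s^{-1}\ell(g))=1\qquad\text{for all } g\in(s\cdot\ker\chi)\cap\mathcal NU(k).
\end{equation}

\medskip\noindent\textbf{Step 1} (The limit family).
Apply Lemma \ref{dvr} to the ring $k'(\B)[s]_{(s)}$. For a suitable $e$,
$$\phi^s_b(z)=s\cdot\phi_{s^{-1}\cdot b}(s^ez)$$
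is regular at the generic point of the divisor $s=0$. So there is an open set
$\Omega\subset\A^1\times\B$, defined over $k$ and meeting $s=0$, such that
$(s,b,z)\mapsto(s,b,\phi^s_b(z))$ is a closed embedding
$\Omega\times\A^1\to\Omega\times G$. We may assume that $\phi$, and $\mu$ if given, are
defined at $s^{-1}\cdot b$ whenever $(s,b)\in\Omega$ and $s\neq0$. Note that $\phi^s_b$
has image in $U_b$, and in $s\cdot H^0$ if $s\neq0$.

Over $\bar k$, let $\Gamma$ be the closure of the set of pairs $(b,\phi^0_b(z))$, and let
$J$ be the closed connected subgroup generated by the images of the $\phi^0_b$. Since
$J\cap U_b$ is infinite for general $b$, the pair $(G,J)$ is not quasi-split.

We claim that $\Gamma$ is stable under $J$ and $\rho(\Gm)$. Let $\mathcal Z$ be the
closure of $\{(s,s\cdot y):s\neq0,\ y\in\Gamma_\phi\}$ in $\A^1\times\B\times G$. Over
$\Omega$ it is the image of the embedding above. So $\Gamma$ is the only irreducible
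component of the fibre $\mathcal Z_0$ which dominates $\B$. Now $\mathcal Z$ is preserved
by $(s,y)\mapsto(ts,t\cdot y)$. For fixed $b$ and $z$ with $(0,b)\in\Omega$, it is also
preserved near $s=0$ by $(s,y)\mapsto(s,\phi^s_b(z)y)$, because $\Gamma_\phi$ is
$H^0$-stable. Putting $s=0$ proves the claim.

\medskip\noindent\textbf{Step 2} (A differential form vanishes on $\Gamma$).
Let $\xi\in\g^*$ be the differential of $\ell$ at $1$, and $\omega$ the left-invariant
$1$-form on $G$ with value $\xi$ at $1$. We show that the pull-back of $\omega$ by
$(b,z)\mapsto\phi^0_b(z)$ is zero.

For $\gamma\in\mathrm{Gal}(k'/k)$, the conjugate ${}^\gamma\phi$ is a root family. Over
the algebraic closure of $k(\B)$, its image is therefore normalized by
$(H\cap U_\eta)^0$. A connected unipotent group acts trivially on $\Ga$, so the images of
the various ${}^\gamma\phi$ commute. Hence
$$\Phi(s,b,z)=\prod_\gamma({}^\gamma\phi)^s_b(\gamma z),\qquad z\in k',$$
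defines a $k$-morphism $\Omega\times R_{k'/k}\A^1\to G$, additive in $z$. For $s\neq0$ it
takes $k$-points into $s\cdot\ker\chi$. This is clear if $\chi=1$. If $\mu$ exists, then
$\Phi(s,b,(t^2-1)z)$ is the commutator of $s\cdot\mu_{s^{-1}\cdot b}(t)$ and
$\Phi(s,b,z)$, both of which lie in $s\cdot H(k)$.

Write $y=(b,z)$, and suppose that $\Phi(0,\cdot)^*\omega\neq0$. By Zariski density this
form is nonzero at some $k$-point $y_0$. The analytic function
$$F(s,y)=\ell\bigl(\Phi(s,y_0)^{-1}\Phi(s,y)\bigr)$$
satisfies $F(s,y_0)=0$ and $d_yF(0,y_0)\neq0$. By the implicit function theorem there is
a neighbourhood $D$ of $0$ in $k$ such that, for all small $s$, the function $F(s,\cdot)$
takes every value in $D$ at points near $y_0$. By \eqref{scaled}, $\psi_0$ is trivial on
$s^{-1}D$ for all small $s\neq0$, which is absurd. So $\Phi(0,\cdot)^*\omega=0$. Over $k'$
the variables $\gamma z$ are independent, and we set all but one of them equal to zero.

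\medskip\noindent\textbf{Step 3} (Conclusion).
Both $\ell$ and $\xi$ come from the adjoint group. Let $A$ be the smooth subgroup of the
adjoint group generated by $\rho(\Gm)$ and the image of $J$. By Step 1, the vector field
of any $v\in\Lie(A)$ is tangent to $\Gamma$. The map $(b,z)\mapsto(b,\phi_b^0(z))$ is an
isomorphism onto an open subset of $\Gamma$, so Step 2 gives
$$\xi\bigl(\Ad(g^{-1})v-v\bigr)=0\qquad\text{for } g=\phi^0_b(z).$$
Thus the restriction of $\xi$ to $\Lie(A)$ is fixed by a set of generators of $J$, and
the identity holds for all $g\in J$.

Take $v=d\rho(1)$ and $g=u\in J\cap U$. The left side is the derivative at $t=1$ of
$\ell(u^{-1}(t\cdot u))=(t-1)\ell(u)$. So $\ell$ vanishes on $(J\cap U)\cdot[U,U]$, and
this group contains no simple root subgroup. By Theorem \ref{geom} the pair $(G,J)$ is
quasi-split, contrary to Step 1.
\end{proof}

\section{Proof of Lemma \ref{family}}\label{prooflemma}

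Put $K=k(\B)$ and $K'=k'(\B)$. The set $I$ attached to $H_{\bar k}$ in \S\ref{gen} is
nonempty and Galois stable. In this section $B\supset U$ denotes the generic Borel
subgroup of $G_K$, and $P\supset B$ is the parabolic subgroup of type $I$. The groups
$N\subset S\subset P$ are as in \S\ref{gen}, and are defined over $K$. Intersections are
scheme-theoretic.

By \eqref{generalP}, $F=H\cap N$ is a finite group scheme. Over $\bar K$, the group
$M=(H\cap S)^0_{\rm red}$ maps onto $L'=S/N$ with finite unipotent kernel. So $M$ is
semisimple, and its maximal tori map isomorphically to those of $L'$. Choose a maximal
$K$-torus $\bar T$ of $(B\cap S)/N$, and let $T_M$ be the maximal torus of $M$ above it.
Choose a maximal torus $T\supset T_M$ of $B_{\bar K}$, and let $L\supset T$ be the Levi
subgroup of $P$. Then $T_M=T\cap S$, so the coroots of $L$ are cocharacters of $T_M$.

\medskip\noindent\textbf{Step 1} ($T_M$ acts trivially on $\cc=\Lie(F)=\h\cap\n$).
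Suppose not. Then $p>0$, and for some root $\alpha$ of $L$ the cocharacter $\alpha^\vee$
has a positive weight on $\cc$. Let $N_+\subset N$ be the product of the root subgroups
of positive weight. The finite unipotent group scheme $F_+=H\cap N_+$ is nontrivial, so
$p$ divides its order.

The orbit $O=N_+/F_+\subset G/H$ is smooth and affine, and $\alpha^\vee$ contracts it to
the base point. So $\bar K[O]$ is a graded polynomial ring, whose generators have as
degrees the weights $b_i>0$ on the tangent space of $O$, a subspace of $\g/\h$. Let $a_i$
be the weights on $\Lie(N_+)$. The ring $\bar K[N_+]$ is free of rank $|F_+|$ over
$\bar K[O]$, and comparison of Hilbert series gives
$$\prod b_i=|F_+|\prod a_i.$$
Hence $p$ divides a positive weight of $\alpha^\vee$ on $\g/\h$. These weights are at
most $3$, and $3$ occurs only in type $G_2$. Since $p$ is not special, we conclude that
$p=2$, and that the simple factor of $G$ containing $\alpha$ is simply laced or of type
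$G_2$. In these types $\g(2)$ is the root space $\g_\alpha$. Therefore
$\g_\alpha\not\subset\h$.

Since $P$ is generic, the map $\Ad(g):\n\to\g/\h$ has maximal rank at $g=1$. So each
$y\in\cc$ extends to a regular map $g\mapsto y(g)\in\n$ near $g=1$, with
$\Ad(g)y(g)\in\h$. Differentiating, we get
\begin{equation}\label{bracket}
[\g,\cc]\subset\h+\n.
\end{equation}
The weights of $\alpha^\vee$ on the $M$-module $\cc$ are symmetric about $0$, and $\pm2$
is not among them. There are two cases.
\begin{enumerate}
\item The root $\alpha$ is long, which includes the simply laced case. Then
$\cc\cap\g(1)\neq0$. The bracket $\g(1)\times\g(1)\to\g_\alpha$ is a perfect pairing,
since its structure constants are $\pm1$ or $\pm3$.
\item The root $\alpha$ is short in $G_2$. Then $\cc$ meets $\g(-1)$ or $\g(3)$
nontrivially. The bracket $\g(-1)\times\g(3)\to\g_\alpha$ is a perfect pairing, since its
structure constants are $\pm1$.
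\end{enumerate}
In both cases \eqref{bracket} gives $\g_\alpha\subset\h+\n$. The weight $2$ does not occur
in $\n$, so $\g_\alpha\subset\h$, a contradiction.

\medskip\noindent\textbf{Step 2} ($T_M$ is defined over $K$).
By Step 1, $T_M$ acts trivially on the cotangent space of $F$ at $1$, and hence on $F^0$.
It also fixes the finite set $F(\bar K)$, so it centralizes $F$. The inverse image of
$\bar T$ in $H\cap S$ is thus a $K$-group scheme which becomes $F\times T_M$ over
$\bar K$. If $p=0$, then $F=1$. If $p>0$, then $T_M$ is the scheme-theoretic image of the
$p^j$-th power map on this group, for large $j$. In both cases $T_M$ is defined over $K$.
We may now take $T$ to be defined over $K$. It splits over $K'$, being isomorphic to
$B/U$.

\medskip\noindent\textbf{Step 3} (Construction of $\phi$).
The kernel of $\Lie(M)\to\Lie(L')$ lies in $\cc$, so it contains no root space. Thus $M$
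and $L'$ have the same roots on $T_M$. Let $\alpha$ be the highest root of a simple
factor of $L'$, and let $\phi:\Ga\to M\cap U$ parametrize the root subgroup of $M$ for
$\alpha$. Conjugation by $\alpha^\vee(t)$ takes $\phi(z)$ to $\phi(t^2z)$. So a nonzero
$\beta$-coordinate of $\phi(z)$ is a monomial $cz^j$, with $j\geq1$ and
$2j=\langle\beta,\alpha^\vee\rangle\leq3$. It follows that $\phi(z)=\exp(zx)$ with
$0\neq x\in\g(2)$.

By Step 1, the $\alpha$-weight space of $T_M$ in $\h\cap\Lie(P)$ embeds in $\Lie(L)$. It
is therefore the line spanned by $x$, and this line is defined over $K'$. After rescaling
$x$, the homomorphism $\phi$ is linear over $K'$.

The image of $\phi$ is normal in the Borel subgroup $(M\cap B)_{\rm red}$ of $M$, so it
does not depend on $T_M$. It is determined by $H$, by $B$, and by the chosen component of
$I$. By transport of structure, $\Gamma_\phi$ is stable under $H$. Finally, take for
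$\mu$ the sum of the coroots of the highest roots of all the simple factors of $L'$. This
cocharacter of $T_M$ is defined over $K$, and $\langle\alpha,\mu\rangle=2$. \qed

\section{Characteristic 2 and pairs which lift}

Let $K\subset G$ be a connected reductive subgroup, with derived group $K^1$. We say that
$(G,K)$ \emph{lifts} if, over some finite separable extension of $k$, it is the special
fibre of a pair $(G_R,K_R)$ of the following kind: $R$ is a discrete valuation ring with
fraction field $F$ of characteristic zero, $G_R$ is split reductive, and $K_R$ is a
closed reductive subgroup scheme. The symmetric spaces in characteristic $2$ of
\cite[\S7]{Pr} lift by definition, and they are called quasi-split there when
$(G_F,K_F)$ is.

\begin{thm}\label{lift}
Let $k$ be finite or local, of any characteristic, and suppose that $(G,K)$ lifts. Then
$(G,K)$ is quasi-split if and only if $(G_F,K_F)$ is. This is the case whenever $K^1(k)$
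distinguishes a generic representation of $G(k)$. Conversely, if it is the case and $k$
is local, then $K(k)$ distinguishes an irreducible unitary generic representation.
\end{thm}

\begin{proof}
Suppose that $(G_F,K_F)$ is quasi-split. The quotient $G_F/K_F$ is affine, so by Lemma
\ref{structure} it carries a $B$-eigenfunction of regular weight. Scale it to lie in
$R[G]$ and to have nonzero reduction. The reduction is an eigenfunction of regular weight
on the affine variety $G/K$. So $(G,K)$ is quasi-split, again by Lemma \ref{structure}.

Suppose that $(G_F,K_F)$ is not quasi-split. Then neither is $(G_F,K^1_F)$, and Lemma
\ref{family} gives a root family $\phi$ for $K^1_F$ over $F(\B)$. Apply Lemma \ref{dvr}
to the local ring of $\B_R$ at the generic point of its special fibre. We obtain a linear
homomorphism $\bar\phi$ with image in $K^1\cap U_\eta$. The closure of $\Gamma_\phi$ in
$\B_R\times G_R$ is stable under the flat group scheme $K^1_R$, and $\Gamma_{\bar\phi}$
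is the only component of its special fibre which dominates $\B$. So $\bar\phi$ is a root
family for $K^1$. In particular, $(G,K^1)$ and $(G,K)$ are not quasi-split. By
Proposition \ref{count} or \ref{vanish}, $K^1(k)$ distinguishes no generic
representation.

The last assertion is a case of Proposition \ref{conv} below.
\end{proof}

\section{Examples}\label{ex}

We first note that if $G/H$ is quasi-affine and $0<\dim G/H\leq\dim U$, then $(G,H)$ is
not quasi-split. Otherwise $U$ would have an orbit which is both open and closed. All
$B$-eigenfunctions would then be constant, giving $P=G$ in Lemma \ref{structure}.

\begin{example}
By Theorem \ref{lift} and the list in \cite[\S8]{Pr}, the following pairs have no generic
distinguished representation in characteristic $2$: $(\GL_{2n},\Sp_{2n})$;
$(\Sp_{2m+2n},\Sp_{2m}\times\Sp_{2n})$; and $(\GL_{m+n},\GL_m\times\GL_n)$ with
$|m-n|>1$. The same holds for their twisted forms with $G$ quasi-split. By the remark
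above, it also holds in every characteristic for the long root subgroup
$\SL_3\subset G_2$.
\end{example}

\begin{example}[Special characteristic]\label{special}
Let $k$ be local, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue
field $\F_q$. Let $G$ be $\Sp_4$ if $p=2$, and the split group $G_2$ if $p=3$. The short
root subgroups generate a split semisimple subgroup $H\supset T$ whose roots are the
short roots. For $\Sp_4$ it is $\SO_4$. Since $\dim G/H=\dim U$, the pair is not
quasi-split. We show that nevertheless $(H\cap U_b)(k)$ is compact for some $b\in\B(k)$.

For every cocharacter $y$ of $T$,
$$\sum_{\beta>0\ \rm short}|\langle\beta,y\rangle|\ \leq\ \sum_{\beta>0\ \rm long}|\langle\beta,y\rangle|.$$
This reads $|a+b|+|a-b|\leq2|a|+2|b|$ for $\Sp_4$, and
$\sum|a_i|\leq\sum_{i<j}|a_i-a_j|$ with $a_1+a_2+a_3=0$ for $G_2$. It is the temperedness
inequality of Benoist and Kobayashi \cite{BK}.

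Extend $\delta_B$ to a right $G(\mathcal O)$-invariant function on $G(k)$, and let
$\Xi(g)=\int_{G(\mathcal O)}\delta_B(\kappa g)^{1/2}d\kappa$ be Harish-Chandra's
function. By \cite[II.1]{Wa}, $\Xi(y(\varpi))$ is at most a polynomial in $|y|$ times
$q^{-\frac12\sum_{\beta>0}|\langle\beta,y\rangle|}$. The volume of
$H(\mathcal O)y(\varpi)H(\mathcal O)$ is $O(q^c)$, where $c$ is the left side of the
inequality. So, for a bi-$G(\mathcal O)$-invariant matrix norm, the Cartan decomposition
of $H(k)$ gives
$$\int_{H(k)}\Xi(h)\,\|h\|^{-\epsilon}dh<\infty\qquad\text{for all }\epsilon>0.$$
Put $A_\kappa=H(k)\cap\kappa^{-1}U(k)\kappa$. Then $\delta_B(\kappa h)=1$ for
$h\in A_\kappa H(\mathcal O)$. By Fubini's theorem there is a $\kappa$ such that
$\sum\|a\|^{-\epsilon}<\infty$ for all $\epsilon>0$, where $a$ runs over
$A_\kappa/(A_\kappa\cap H(\mathcal O))$. A smooth unipotent $k$-group whose group of
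$k$-points is not compact contains $\Ga$ \cite[VI.1]{Oe}. If this applied to the Zariski
closure of $A_\kappa$, then $\int_k(1+|z|)^{-C\epsilon}dz$ would be finite for a fixed $C$
and all $\epsilon>0$, which is false. So $A_\kappa$ is compact.

Call this pair $(G_0,H_0)$, and now let $G$ be any quasi-split group for which $p$ is
special. The Galois orbit of an edge of multiplicity $p$ defines a $k$-parabolic subgroup
$LN$ such that the simply connected cover of $L'$ is $R_{k'/k}G_0$, for a finite
separable extension $k'$. Let $H_L$ be the image of $R_{k'/k}H_0$, and put $H=H_LN$. This
group has no nontrivial algebraic characters, so it is unimodular. For a maximal
unipotent subgroup $U_1$ of $L$ we have $H\cap U_1N^-=H_L\cap U_1$, and the
$N$-conjugates of the groups $U_1N^-$ fill a dense subset of $\B$. So $(G,H)$ is not
quasi-split, while $(H\cap U_b)(k)$ is compact for some $b\in\B(k)$. By Proposition
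\ref{conv}, this proves the last assertion of Theorem \ref{local}.
\end{example}

\begin{example}[Tempered representations]\label{temp}
Let $k$ be local of characteristic zero. We start from \cite[Corollary 6]{DP}, as
recalled in \cite[Remark 1]{Pr}. It provides a quadratic space $V_0\perp W_0$ of Witt
index $2$, with $\dim V_0=5$ and $\dim W_0=1$, and a cuspidal representation $\sigma$ of
$\SO(V_0\perp W_0)$ distinguished by the non-split group $\SO(V_0)$. Let
$\langle a,b\rangle$ be the anisotropic kernel of $V_0\perp W_0$, and put
$$A=(-V_0)\perp\langle a\rangle,\qquad V=V_0\perp A,\qquad W=W_0\perp(-A).$$
Then $V$ and $W$ have dimensions $11$ and $7$, and are Witt equivalent to
$\langle a\rangle$ and $\langle b\rangle$. Let $G=\mathrm{Spin}(V\perp W)$, with the
involution $\theta$ induced by $(1_V,-1_W)$. The group $G$ is quasi-split. The group
$G^\theta$ is connected and split, being isogenous to $\SO(V)\times\SO(W)$. As $11-7>2$,
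it distinguishes no generic representation \cite[\S8]{Pr}.

Let $v_1,\dots,v_6$ be an orthogonal basis of $A$, and $w_i$ the corresponding basis of
$-A$. The isotropic flag defined by the vectors $v_i+w_i$ has as stabilizer a parabolic
subgroup $P$ opposite to $\theta(P)$. Its Levi subgroup $L=P\cap\theta(P)$ covers
$\GL_1^6\times\SO(V_0\perp W_0)$. The image of $L^\theta$ consists of elements
$((\epsilon_i),\epsilon g)$ with $\epsilon_i=\pm1$, $\epsilon=\prod\epsilon_i$ and
$g\in\SO(V_0)$. Choose a unitary character $\chi$ of $k^\times$ with
$\chi(-1)=\sigma(-1)$. The pull-back $\tau$ of $\chi^{\otimes6}\otimes\sigma$ to $L(k)$ is
then $L^\theta(k)$-distinguished.

When $P$ is opposite to $\theta(P)$, normalized induction takes
$L^\theta(k)$-distinguished representations of finite length to
$G^\theta(k)$-distinguished ones (\cite{BD}, \cite[Proposition 7.2]{Of}). The
representation induced from $\tau$ is a finite sum of irreducible tempered
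representations, so one of these is distinguished. This answers \cite[Question 1]{Pr} in
the negative.
\end{example}

\section{The converse}

If $k$ is local and $(G,H)$ is quasi-split, then $H\cap U_b$ is finite for some
$b\in\B(k)$, because $\B(k)$ is Zariski dense. The following proposition therefore gives
$(3)\Rightarrow(2)$, and completes the proof of Theorem \ref{local}.

\begin{proposition}\label{conv}
Let $k$ be local, of any characteristic, and suppose that $(H\cap U_b)(k)$ is compact for
some $b\in\B(k)$. For every non-degenerate $\psi$ there is an irreducible unitary
$\psi$-generic $\pi$ with $\Hom_{H(k)}[\pi,\nu_H]\neq0$.
\end{proposition}

\begin{proof}
Conjugate $H$ so that $U_b=U$, and then by an element of $T(k)$ which contracts $U(k)$
sufficiently. Then $\psi$ is trivial on $H(k)\cap U(k)$. Put
$V=\ind_{H(k)}^{G(k)}\nu_H$. Since $H(k)U(k)$ is locally closed,
$\ind_{H(k)\cap U(k)}^{U(k)}\C$ is a $U(k)$-subquotient of $V$. By exactness,
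$V_{U,\bar\psi}\neq0$.

The space $V$ is pre-unitary and of countable dimension. The direct integral
decomposition of its completion therefore gives $G(k)$-maps $V\to\pi_i$, with $\pi_i$
irreducible, smooth and unitary, such that $V\to\prod\pi_i$ is injective \cite{Be2}. We
keep only the nonzero maps.

Choose a Bernstein component of $V$ with nonzero $(U,\bar\psi)$-coinvariants. The
corresponding block is the category of modules over a noetherian algebra $\mathcal H$, by
taking invariants under a small compact open subgroup \cite{Be1}. Bushnell and Henniart
\cite[Theorem 4.2]{BH} proved that every Bernstein component of
$\ind_{U(k)}^{G(k)}\psi$ is finitely generated. So on our block the exact functor
$$\pi\mapsto\pi_{U,\bar\psi}=\bigl((\ind_{U(k)}^{G(k)}\psi)\otimes\pi\bigr)_{G(k)}$$
is the tensor product with a finitely presented $\mathcal H$-module. It therefore
commutes with products, and some $\pi_i$ is $\bar\psi$-generic. The contragredient
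$\pi=\pi_i^\vee$ is unitary and $\psi$-generic, and it embeds in
$V^\vee=\Ind_{H(k)}^{G(k)}\nu_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The first assertion is Proposition \ref{count}. Suppose that $(G,H)$ is quasi-split. By
Mackey's formula, it suffices to find a rational $b$ and a non-degenerate character which
is trivial on the rational points of $H\cap U_b$. On a dense open subset of $\B$, the
order of $H\cap U_b$ is bounded by a constant $c$. For large $j$ this subset has an
$\F_{q^j}$-point. The count of characters in the proof of Theorem \ref{geom}, applied to
the relative simple root subgroups, then gives the character.

If $H$ is spherical, the open $H^0$-orbit on $\B$ has an $\F_q$-point $b$ by Lang's
theorem. If moreover $q$ is odd, then $H\cap U_b=1$ by Lemma \ref{gallery}.
\end{proof}

\begin{remark}
The extension of the field in Theorem \ref{finite} cannot be omitted in general, as the
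finite subgroup $H=G(\F_q)$ shows. We do not know whether it can be omitted for all
connected $H$. Nor do we claim that the representation in Proposition \ref{conv} is
tempered.
\end{remark}

\begin{thebibliography}{BBM}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982).

\bibitem[BK]{BK} Y. Benoist and T. Kobayashi, \emph{Tempered homogeneous spaces IV},
arXiv:2009.10391.

\bibitem[Be1]{Be1} J. Bernstein (r\'edig\'e par P. Deligne), \emph{Le ``centre'' de
Bernstein}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann,
1984, 1--32.

\bibitem[Be2]{Be2} J. Bernstein, \emph{On the support of Plancherel measure}, J. Geom.
Phys. \textbf{5} (1988), 663--710.

\bibitem[BZ]{BZ} J. Bernstein and A. Zelevinsky, \emph{Representations of the group
$\GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys
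\textbf{31} (1976), no. 3, 1--68.

\bibitem[BBM]{BBM} R. Bezrukavnikov, A. Braverman and I. Mirkovi\'c, \emph{Some results
about geometric Whittaker model}, arXiv:math/0210250.

\bibitem[BD]{BD} P. Blanc and P. Delorme, \emph{Vecteurs distributions $H$-invariants de
repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$},
Ann. Inst. Fourier \textbf{58} (2008), 213--261.

\bibitem[BLV]{BLV} M. Brion, D. Luna and T. Vust, \emph{Espaces homog\`enes
sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[BH]{BH} C. Bushnell and G. Henniart, \emph{Generalized Whittaker models and the
Bernstein center}, Amer. J. Math. \textbf{125} (2003), 513--547.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups
over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[DP]{DP} S. Dijols and D. Prasad, \emph{Symplectic models for unitary groups},
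arXiv:1611.01621.

\bibitem[GS1]{GS1} D. Gourevitch and E. Sayag, \emph{Generalized Whittaker quotients of
Schwartz functions on $G$-spaces}, arXiv:2001.11750.

\bibitem[GS2]{GS2} D. Gourevitch and E. Sayag, \emph{Annihilator varieties of
distinguished modules of reductive Lie algebras}, with an appendix by I. Karshon,
arXiv:2001.11746.

\bibitem[HR]{HR} M. Heumos and S. Rallis, \emph{Symplectic-Whittaker models for
$\GL_n$}, Pacific J. Math. \textbf{146} (1990), 247--279.

\bibitem[Kn1]{Kn1} F. Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math.
\textbf{99} (1990), 1--23.

\bibitem[Kn2]{Kn2} F. Knop, \emph{\"Uber Bewertungen, welche unter einer reduktiven
Gruppe invariant sind}, Math. Ann. \textbf{295} (1993), 333--363.

\bibitem[LP]{LP} D. Liu and D. Prasad, \emph{Restricting representations of finite and
$p$-adic reductive groups to unipotent subgroups}, arXiv:2611.39867.

\bibitem[Oe]{Oe} J. Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en
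caract\'eristique $p$}, Invent. Math. \textbf{78} (1984), 13--88.

\bibitem[Of]{Of} O. Offen, \emph{On parabolic induction associated with a $p$-adic
symmetric space}, J. Number Theory \textbf{170} (2017), 211--227.

\bibitem[Pr]{Pr} D. Prasad, \emph{Generic representations for symmetric spaces}, with an
appendix by Y. Sakellaridis, arXiv:1802.01397.

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes
$p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003),
235--333.

\end{thebibliography}

\end{document}
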